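\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,mathrsfs,amsmath,amsthm}
\title{Isotropic Subspaces and Common Faces in Cube Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheoremstyle{plainsc}{}{}{\itshape}{}{\scshape}{.}{.5em}{}
\newtheoremstyle{remsc}{}{}{\upshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{plainsc}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lemat}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{remsc}
\newtheorem{ex}[tw]{Example}
\newtheorem{uw}[tw]{Remark}

\newcommand{\er}{\mathbb{R}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\ef}{\mathbb{F}_2}
\newcommand{\E}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

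\begin{abstract}
A cube tiling of $\er^d$ is a partition of the space into translates of $[0,1)^d$. Keller's conjecture of 1930, that two cubes of such a tiling must share a whole facet, holds exactly for $d\leq 7$. Lagarias and Shor asked for the largest $K_d$ such that every cube tiling has two cubes with a common face of dimension at least $K_d$, and proved that $K_d\leq d-\frac13\sqrt d$. We show that, for faces occurring with positive frequency, the exact threshold is half the dimension. In every tiling, the $2^d$ cubes which meet a given closed unit cube can be divided into pairs having common faces of mean dimension at least $(d-1)/2$, and this cannot be improved beyond $d/2$. Likewise, every two-periodic cube packing of density $1-o(1)$ has a common face of dimension $(\frac12-o(1))d$, and the constant $\frac12$ is best possible. For the numbers $K_d$ we obtain $(d-1)/2\leq K_d\leq \frac23d+6$. The lower bounds come from quadratic forms over a field of rational functions, and the upper bound from the extended Hamming code.
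\end{abstract}

\section{Introduction}

A family $[0,1)^d+T=\{[0,1)^d+t:t\in T\}$ of disjoint unit cubes is a {\it cube packing} of $\er^d$, and it is a {\it cube tiling} if it covers $\er^d$. Two distinct cubes $[0,1)^d+t$ and $[0,1)^d+u$ have a {\it common face of dimension $k$} if their closures meet in a $k$-dimensional face of both. This happens when $t-u\in\{-1,0,1\}^d$ and exactly $k$ coordinates of $t-u$ vanish. For $k=d-1$ the cubes are a {\it twin pair}.

Haj\'os \cite{H} proved Minkowski's conjecture that a lattice cube tiling always contains a twin pair. Keller \cite{Ke} had conjectured the same for all cube tilings. Perron \cite{P} confirmed this for $d\leq 6$, whereas Lagarias and Shor \cite{LS1} disproved it for $d\geq 10$, and Mackey \cite{M} for $d\geq 8$. The case $d=7$ was reduced by Kisielewicz \cite{Ki}, and in later work of Kisielewicz and \L ysakowska, to a few clique problems. These were solved by Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} with a computer, and the conjecture is true in this dimension.

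There remains the question of how much of Keller's conjecture survives in high dimensions. It was posed in \cite{LS1,LS2} and is recalled in \cite{Ki}. Let $K_d$ be the largest integer such that every cube tiling of $\er^d$ contains two cubes with a common face of dimension at least $K_d$. Lagarias and Shor \cite{LS2} proved that
$$
K_d\leq d-\tfrac13\sqrt d .
$$
In the other direction, it is known that each cube of a tiling has a common face with some other cube \cite{KP1,KP2}, but that face may be a single vertex. We know of no published lower bound for $K_d$ which tends to infinity.

We prove that large common faces not only exist, but are present in every part of every tiling.

\begin{tw}\label{mean}
$(a)$ Let $[0,1)^d+T$ be a cube tiling and let $x\in\er^d$. The $2^d$ cubes which meet $[0,1]^d+x$ can be divided into $2^{d-1}$ pairs so that the two cubes of each pair have a common face, and the mean dimension of these faces is at least $(d-1)/2$.

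$(b)$ For every $d\geq 3$ there is a cube tiling of $\er^d$ in which, for every $x$ and every such division, the mean dimension equals $d/2$.
\end{tw}

Half the dimension is in fact a sharp threshold, and it persists when a small part of the space is left uncovered. Call a cube packing {\it two-periodic} if $T+2\zet^d=T$. Its {\it density} is $|T\cap[0,2)^d|/2^d$.

\begin{tw}\label{threshold}
Let $d\geq 3$.

$(a)$ If $0\leq\varepsilon<1/28$, then every two-periodic cube packing of $\er^d$ of density at least $1-\varepsilon$ contains two cubes with a common face of dimension at least $(1-28\varepsilon)(d-1)/2$.

$(b)$ For every $\eta>0$ there is a two-periodic cube packing of $\er^d$ of density at least $1-4e^{-2\eta^2d}$ in which all common faces have dimension less than $(\frac12+\eta)d$.
\end{tw}

Thus, if we forbid common faces of dimension at least $\kappa d$, then two-periodic packings can fill almost all of the space for $\kappa>1/2$, and must miss a fixed fraction of it for $\kappa<1/2$. For exact tilings we show that both $K_d$ and $d-K_d$ grow linearly.

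\begin{tw}\label{Kd}
For every $d\geq 1$,
$$
\frac{d-1}{2}\leq K_d\leq \frac{2d}{3}+6 .
$$
\end{tw}

We do not determine the limit of $K_d/d$; see Remark \ref{open}.

Like Perron \cite{P} and Kisielewicz \cite{Ki}, we study the cubes around one unit cube, and we use the language of polybox codes from \cite{KP1,Ki}. Instead of analysing small configurations, we turn the code into an orthogonal basis of a quadratic space. Every totally isotropic subspace then produces a matching of cubes with common faces. Each coordinate supplies two such subspaces, and a rank inequality for pairs of coordinates shows that one of the resulting matchings has large faces.

Several ingredients have predecessors. Codes of this kind are known to describe orthogonal product bases of qubits \cite{CD}; we replace the Hermitian form used there by a hyperbolic one. The passage to leading terms in Lemma \ref{initial} is the idea behind Springer's theorem on forms over valued fields \cite[Chapter VI]{Lam}, and it may be regarded as a refinement of the leading-term proof of the chessboard theorem of Kisielewicz and Przes\l awski \cite{KP2}. For tilings, Lemma \ref{two} is an algebraic counterpart of the fact that a bipartite unitary process splits into two causally ordered parts \cite{BLO}. The examples for Theorems \ref{mean}$(b)$ and \ref{threshold}$(b)$ are essentially the circulant tilings of Lagarias and Shor \cite{LS2}. The idea of destroying common faces by means of two different tilings of the same set goes back to \cite{LS1} and was used again in \cite{M}.

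Section 2 translates packings into codes. In Section 3 we obtain matchings from isotropic subspaces, and in Section 4 we prove the main result on codes, Theorem \ref{codes}. Section 5 contains the constructions. In Section 6 we deduce Theorems \ref{mean}--\ref{Kd} and state a consequence for cliques in Keller graphs.

\section{Basic notions}

We write $[d]=\{1,\ldots,d\}$ and $\ef=\{0,1\}$ for the two-element field. The all-ones vector is denoted by $\one$.

\subsection{Words and polybox codes}

Let $\Theta$ be a finite set, whose elements are called {\it types}, and let $S=\Theta\times\ef$. A {\it letter} $l=(\theta,s)\in S$ has type $\theta$ and {\it sign} $s$, and its {\it complement} is $l'=(\theta,s+1)$. The {\it type} of a word $v=v_1\ldots v_d\in S^d$ is the sequence of the types of its letters. The sign of $v_i$ is denoted by $s_i(v)$, and we put
$$
\sgn(v)=(-1)^{s_1(v)+\cdots+s_d(v)} .
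$$
The word $v$ is {\it even} if $\sgn(v)=1$ and {\it odd} otherwise. For two words of the same type let
$$
k(v,w)=|\{i\in[d]:v_i=w_i\}|,\qquad \dist(v,w)=d-k(v,w).
$$

Words $v,w$ are {\it dichotomous} if $v_i=w_i'$ for some $i$. A {\it polybox code}, or briefly a {\it code}, is a set of pairwise dichotomous words. A code in $S^d$ with $2^d$ words is a {\it partition code}.

Let $X=(\ef^{\Theta})^d$. Following \cite{KP1}, we represent a word $v$ with letters $(\theta_i,s_i)$ by the box
$$
\breve v=\{(x_1,\ldots,x_d)\in X: x_i(\theta_i)=s_i\ \text{for all } i\}.
$$
This box has $2^{-d}|X|$ points, and two boxes are disjoint exactly when their words are dichotomous. Hence a code has at most $2^d$ words, and a set of words is a partition code exactly when its boxes form a partition of $X$. Two codes are {\it equivalent} if their boxes have the same union.

\subsection{Cylinders}

Let $A,A'\subset S^{d-1}$ be equivalent codes, $l\in S$ and $i\in[d]$. Insert $l$ at position $i$ into all words of $A$, and $l'$ at position $i$ into all words of $A'$. The resulting code is called an {\it $i$-cylinder}. Replacing $l,l'$ by another pair of complementary letters will be called {\it shifting} the cylinder.

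\begin{lemat}\label{shift}
If a partition code contains pairwise disjoint cylinders, possibly with different values of $i$, then shifting each of them gives a partition code.
\end{lemat}

\begin{proof}
The boxes of an $i$-cylinder form a partition of the set of those $x\in X$ which, after deleting $x_i$, lie in a box of $A$. This set does not depend on $l$.
\end{proof}

\subsection{Cube packings and codes}\label{dictionary}

We need two standard ways of passing between cubes and words.

First, let $[0,1)^d+T$ be a cube tiling and $x\in\er^d$. A cube meets $[0,1]^d+x$ if and only if $x_i-1<t_i\leq x_i+1$ for all $i$. Each such cube contains exactly one vertex of $[0,1]^d+x$, so there are $2^d$ of them. Assign to such a cube the word whose $i$th letter has as its type the fractional part of $t_i$, and has sign $0$ if $t_i\leq x_i$ and sign $1$ otherwise. By a theorem of Keller \cite{Ke}, for any distinct $t,u\in T$ there is $i$ with $t_i-u_i\in\zet\setminus\{0\}$. Therefore these words form a partition code $V_x$. Two of the $2^d$ cubes have a common face if and only if their words $v,w$ have the same type, and then the face has dimension $k(v,w)$.

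Second, identify the types with distinct numbers in $[0,1)$. For $V\subset S^d$ let $T(V)$ consist of all vectors $(\theta_1+s_1,\ldots,\theta_d+s_d)$, where $(\theta_1,s_1)\ldots(\theta_d,s_d)\in V$, and of their translates by $2\zet^d$. Two half-open arcs of length $1$ in $\er/2\zet$ are disjoint exactly when their initial points differ by $1$. Hence $[0,1)^d+T(V)$ is a packing if and only if $V$ is a code. Every two-periodic packing arises in this way, and its density is $|V|/2^d$. The dimensions of its common faces are precisely the numbers $k(v,w)$, where $v,w\in V$ are distinct words of the same type.

If $V$ is a partition code, this packing is a tiling. Indeed, a point $y\in\er^d$ defines $x\in X$ by $x_i(\theta)=\lfloor y_i-\theta\rfloor \bmod 2$, and if $x\in\breve v$, then $y$ lies in one of the cubes corresponding to $v$.

\section{Isotropic subspaces and matchings}

Throughout this section $V\subset S^d$ is a fixed code. A {\it matching} in $V$ is a family of disjoint pairs, each consisting of an even and an odd word of the same type. It is {\it perfect} if it has $2^{d-1}$ pairs.

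\subsection{The quadratic space of a code}

Let $F$ be the field of real rational functions in independent variables $z_{i,\theta}$, where $i\in[d]$ and $\theta\in\Theta$. On $F^2$ take the symmetric bilinear form $\langle a,b\rangle=a_1b_2+a_2b_1$, and on
$$
\E=F^2\otimes\cdots\otimes F^2\qquad(d\text{ factors})
$$
take the product of these forms. A subspace is {\it totally isotropic} if the form vanishes identically on it.

With a letter $l=(\theta,s)$ at position $i$ associate the vector $\hat l=(1,(-1)^sz_{i,\theta})$ in the $i$th factor. The vectors of $l$ and $l'$ are orthogonal, and $\langle\hat l,\hat l\rangle=2(-1)^sz_{i,\theta}$. For a word $v$ put $\hat v=\hat v_1\otimes\cdots\otimes\hat v_d$. Dichotomous words give orthogonal vectors, and
\begin{equation}\label{norm}
\langle\hat v,\hat v\rangle=2^d\sgn(v)\,z^{\mu(v)} .
\end{equation}
Here $\mu(v)\in\{0,1\}^{[d]\times\Theta}$ has the entry $1$ at $(i,\theta)$ exactly when $v_i$ has type $\theta$. In particular, the vectors $\hat v$, $v\in V$, are linearly independent. Their span is denoted by $\E_V$.

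Let $P_l$ be the projection of $F^2$ onto the line of $\hat l$ along the line of the vector of $l'$. Then $P_v=P_{v_1}\otimes\cdots\otimes P_{v_d}$ is a projection onto the line of $\hat v$, and $P_vP_w=0$ for dichotomous $v,w$. Define
$$
R_i=\sum_{v\in V}(-1)^{s_i(v)}P_v,\qquad i\in[d].
$$
The operator $R_i$ maps $\E$ into $\E_V$, and $R_i\hat v=(-1)^{s_i(v)}\hat v$ for $v\in V$.

\subsection{Initial subspaces}

Order the exponent vectors in $\zet^{[d]\times\Theta}$ lexicographically. For a non-zero polynomial $f$ let $\deg f$ be its largest exponent vector and $\lc f\in\er$ the corresponding coefficient. Extend these to $F\setminus\{0\}$ by $\deg(f/g)=\deg f-\deg g$ and $\lc(f/g)=\lc f/\lc g$. If a sum of non-zero elements of $F$ vanishes, then the leading coefficients of its terms of largest degree add up to zero.

For a non-zero vector $x=\sum_{v\in V}a_v\hat v$ put
$$
|x|=\max\{2\deg a_v+\mu(v):a_v\neq0\}.
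$$
The {\it initial vector} $\ini(x)\in\er^V$ has the entry $\lc a_v$ at each word $v$ attaining this maximum, and $0$ elsewhere. All these words satisfy $\mu(v)\equiv|x|\pmod 2$. Consequently,
\begin{equation}\label{onetype}
\ini(x)\ \text{is supported on words of a single type.}
\end{equation}
For a subspace $U\subseteq\E_V$ let $\ini(U)\subseteq\er^V$ be the real span of the initial vectors of its non-zero elements. On $\er^V$ consider the form $[a,b]=\sum_{v}\sgn(v)a_vb_v$.

\begin{lemat}\label{initial}
Let $U$ be a subspace of $\E_V$.

$(a)$ $\dim_{\er}\ini(U)\geq\dim_FU$.

$(b)$ If $U$ is totally isotropic, then the form $[\cdot,\cdot]$ vanishes on $\ini(U)$.
\end{lemat}

\begin{proof}
$(a)$ Write a basis of $U$ as the rows of a matrix whose columns are indexed by $V$. For $I\subseteq V$ with $|I|=\dim U$ let $\Delta_I$ be the corresponding minor. Among the sets with $\Delta_I\neq0$ choose one maximizing $2\deg\Delta_I+\sum_{v\in I}\mu(v)$. Then $U$ has a basis
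$$
x_u=\hat u+\sum_{v\notin I}a_{uv}\hat v,\qquad u\in I,
$$
where $a_{uv}=\pm\Delta_{(I\setminus\{u\})\cup\{v\}}/\Delta_I$ by Cramer's rule. The choice of $I$ gives $2\deg a_{uv}+\mu(v)\leq\mu(u)$ whenever $a_{uv}\neq0$. So $\ini(x_u)$ has the entry $1$ at $u$ and $0$ at the other words of $I$. These vectors are linearly independent.

$(b)$ Let $x=\sum a_v\hat v$ and $y=\sum b_v\hat v$ be non-zero vectors of $U$. By (\ref{norm}),
$$
\sum_{v\in V}\sgn(v)\,a_vb_v\,z^{\mu(v)}=0 .
$$
Twice the degree of a non-zero term is $(2\deg a_v+\mu(v))+(2\deg b_v+\mu(v))$. This is at most $|x|+|y|$, with equality exactly when $v$ belongs to the supports of both $\ini(x)$ and $\ini(y)$. If there is no such $v$, then clearly $[\ini(x),\ini(y)]=0$. Otherwise these words give the terms of largest degree, and the sum of their leading coefficients, which is $[\ini(x),\ini(y)]$, vanishes.
\end{proof}

\subsection{The matching of an isotropic subspace}

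The next lemma converts dimensions of subspaces into dimensions of common faces.

\begin{lemat}\label{matching}
Let $L\subseteq\E_V$ be totally isotropic, and let
$$
u_i=\dim\{x\in L:R_ix\in L\},\qquad i\in[d].
$$
Then there is a matching $\mathscr M$ in $V$ with
$$
\sum_{\{v,w\}\in\mathscr M}k(v,w)\geq u_1+\cdots+u_d .
$$
If $\dim L=2^{d-1}$, then $\mathscr M$ can be taken to be perfect.
\end{lemat}

\begin{proof}
Let $V^+$ and $V^-$ be the sets of even and of odd words of $V$. Equip $\er^{V^+}$ and $\er^{V^-}$ with the Euclidean norms. By Lemma \ref{initial}$(b)$, every $(\xi,\zeta)\in\ini(L)\subseteq\er^{V^+}\oplus\er^{V^-}$ satisfies $\|\xi\|=\|\zeta\|$. Thus $\ini(L)$ is the graph of a linear isometry from a subspace $Z\subseteq\er^{V^+}$ into $\er^{V^-}$. Extend this isometry by zero on the orthogonal complement of $Z$. Let $(M_{wv})$ be the matrix of the resulting map $M$, and put
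$$
\pi(v,w)=M_{wv}^2,\qquad v\in V^+,\ w\in V^- .
$$
Since $M$ has operator norm at most $1$, all row sums and column sums of $\pi$ are at most $1$. The sum of all entries of $\pi$ is $\dim Z\geq\dim L$. By (\ref{onetype}), $\ini(L)$ is a direct sum of subspaces, each supported on the words of one type. Hence $\pi(v,w)=0$ unless $v$ and $w$ have the same type.

Fix $i$ and let $U=\{x\in L:R_ix\in L\}$. As $R_i^2$ is the identity on $\E_V$, the space $U$ is invariant under $R_i$. So $U=U_0\oplus U_1$, where $U_s$ lies in the span of the vectors $\hat v$ with $s_i(v)=s$. The space $\ini(U_s)$ is contained in $\ini(L)$ and is supported on the words with $s_i=s$. Therefore the submatrix of $M$ formed by the rows and columns with $s_i=s$ acts as an isometry on a subspace of dimension $\dim\ini(U_s)$. The sum of the squares of its entries is at least this dimension, which by Lemma \ref{initial}$(a)$ is at least $\dim U_s$. Adding the cases $s=0,1$ we obtain
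$$
\sum_{v,w:\ s_i(v)=s_i(w)}\pi(v,w)\geq u_i .
$$
Summation over $i$ gives $\sum\pi(v,w)k(v,w)\geq u_1+\cdots+u_d$, the sum being taken over pairs of the same type.

By the Birkhoff--von Neumann theorem, a non-negative matrix with all row and column sums at most $1$ is a convex combination of $0$--$1$ matrices with the same property. Thus $\pi$ is a convex combination, with positive coefficients, of matchings in $V$, and one of them satisfies the required inequality. If $\dim L=2^{d-1}$, then the mean number of pairs in these matchings is at least $2^{d-1}$, so all of them are perfect.
\end{proof}

\section{Common faces in large polybox codes}

We keep the notation of Section 3 and write $|V|=2^d-h$. The case $h=0$, in which all error terms below disappear, is the one needed for tilings.

Let $Y$ be the map $(a_1,a_2)\mapsto(a_1,-a_2)$ of $F^2$, and let $Y_j$ act as $Y$ on the $j$th factor of $\E$ and as the identity on the other factors. The map $Y$ interchanges the vectors of $l$ and $l'$, whatever the type of $l$. Hence
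\begin{equation}\label{Y}
P_l+YP_lY=P_l+P_{l'}=\mathrm{id},\qquad \langle Y_jx,Y_jy\rangle=-\langle x,y\rangle .
\end{equation}
For $I\subseteq[d]$ put $Y_I=\prod_{i\in I}Y_i$.

\begin{lemat}\label{average}
For every non-empty $J\subseteq[d]$ the operator
$$
\sum_{I\subseteq J}Y_I\Big(\prod_{i\in J}R_i\Big)Y_I
$$
has rank at most $2^{|J|}h$.
\end{lemat}

\begin{proof}
By (\ref{Y}), the operator $P_v^J=\sum_{I\subseteq J}Y_IP_vY_I$ arises from $P_v$ by replacing its factors at the positions in $J$ by identities. It is a projection of rank $2^{|J|}$. For $\sigma\in\ef^J$ let $V_\sigma$ be the set of words $v\in V$ with $s_i(v)=\sigma_i$ for all $i\in J$. Two distinct words of $V_\sigma$ have complementary letters at a position outside $J$. So $Q_\sigma=\sum_{v\in V_\sigma}P_v^J$ is a projection of rank $2^{|J|}|V_\sigma|$, and
$$
\sum_\sigma\rk(\mathrm{id}-Q_\sigma)=2^{|J|}\,2^d-2^{|J|}|V|=2^{|J|}h .
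$$
Put $\chi(\sigma)=(-1)^{\sum_i\sigma_i}$. The operator in the lemma equals $\sum_\sigma\chi(\sigma)Q_\sigma$. Since $\sum_\sigma\chi(\sigma)=0$, it also equals $-\sum_\sigma\chi(\sigma)(\mathrm{id}-Q_\sigma)$.
\end{proof}

For $i\neq j$ let
$$
N_{ij}=\ker(R_iY_j-Y_jR_i)\subseteq\E .
$$

\begin{ex}
Let $V=\{aa,aa',a'b,a'b'\}$, where $a$ and $b$ are letters of different types. This is a tiling of the plane by columns. Here $R_1=(P_a-P_{a'})\otimes\mathrm{id}$ commutes with $Y_2$, so $N_{12}=\E$. Every tiling of the plane consists of columns or of rows, and so one of $N_{12}$, $N_{21}$ is always the whole space. The next lemma is the form this alternative takes in higher dimensions.
\end{ex}

\begin{lemat}\label{two}
For all distinct $i,j\in[d]$,
$$
\dim N_{ij}+\dim N_{ji}\geq 2^d-24h .
$$
\end{lemat}

\begin{proof}
Conjugations by $Y_i$ and by $Y_j$ are commuting involutions. So every operator $A$ on $\E$ is the sum of its four components
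$$
A^{ab}=\frac14\sum_{\alpha,\beta\in\{0,1\}}(-1)^{a\alpha+b\beta}\,Y_i^\alpha Y_j^\beta\,A\,Y_i^\alpha Y_j^\beta,\qquad a,b\in\{0,1\},
$$
where $Y_iA^{ab}Y_i=(-1)^aA^{ab}$ and $Y_jA^{ab}Y_j=(-1)^bA^{ab}$. In particular,
\begin{equation}\label{product}
(R_iR_j)^{00}=R_i^{00}R_j^{00}+R_i^{01}R_j^{01}+R_i^{10}R_j^{10}+R_i^{11}R_j^{11}.
\end{equation}
By Lemma \ref{average}, the operator $D=R_i+Y_iR_iY_i$ has rank at most $2h$. Since $4R_i^{0b}=D+(-1)^bY_jDY_j$, the components $R_i^{00}$ and $R_i^{01}$ have rank at most $4h$. By symmetry the same holds for $R_j^{10}$. Lemma \ref{average} with $J=\{i,j\}$ shows that the left side of (\ref{product}) also has rank at most $4h$. Hence $\rk(R_i^{11}R_j^{11})\leq16h$, and Sylvester's inequality gives
$$
\rk R_i^{11}+\rk R_j^{11}\leq2^d+16h .
$$
Finally,
$$
R_iY_j-Y_jR_i=2(R_i^{01}+R_i^{11})Y_j,\qquad R_jY_i-Y_iR_j=2(R_j^{10}+R_j^{11})Y_i .
$$
The ranks of these two operators add up to at most $2^d+24h$, and $\dim\E=2^d$.
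\end{proof}

We come to the main result on codes.

\begin{tw}\label{codes}
Every polybox code $V\subset S^d$ with $2^d-h$ words contains a matching $\mathscr M$ such that
$$
\sum_{\{v,w\}\in\mathscr M}k(v,w)\geq\frac{d-1}{4}\,(2^d-28h).
$$
If $V$ is a partition code, then $\mathscr M$ can be taken to be perfect.
\end{tw}

\begin{proof}
For $j\in[d]$ and $\epsilon=\pm1$ let
$$
L_j^\epsilon=\{x\in\E_V:Y_jx=\epsilon x\},\qquad u_{ij}^\epsilon=\dim\{x\in L_j^\epsilon:R_ix\in L_j^\epsilon\}.
$$
By (\ref{Y}), the space $L_j^\epsilon$ is totally isotropic. If $h=0$, then $\E_V=\E$ and $\dim L_j^\epsilon=2^{d-1}$.

Let $i\neq j$. The operator $R_iY_j-Y_jR_i$ anticommutes with $Y_j$. So its kernel $N_{ij}$ is invariant under $Y_j$, and it is the direct sum of its intersections with the two eigenspaces of $Y_j$. As $\E_V$ has codimension $h$,
$$
\dim(N_{ij}\cap L_j^{+})+\dim(N_{ij}\cap L_j^{-})\geq\dim N_{ij}-2h .
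$$
If $x\in N_{ij}\cap L_j^\epsilon$, then $R_ix\in\E_V$ and $Y_jR_ix=R_iY_jx=\epsilon R_ix$, that is, $R_ix\in L_j^\epsilon$. Therefore $u_{ij}^++u_{ij}^-\geq\dim N_{ij}-2h$. By Lemma \ref{two},
$$
\sum_{j\in[d]}\ \sum_{\epsilon=\pm1}\ \sum_{i\neq j}u_{ij}^\epsilon\geq\binom d2(2^d-28h).
$$
For one of the $2d$ pairs $(j,\epsilon)$ the inner sum is at least $\frac{d-1}4(2^d-28h)$. It remains to apply Lemma \ref{matching} to $L=L_j^\epsilon$.
\end{proof}

\section{Partition codes with small common faces}

In this section the set $\Theta$ contains $\ef$ and is enlarged whenever new types are needed. We first describe a code in which almost all common faces have dimension close to $d/2$. Next we construct a code in which all of them have dimension at most $\frac23d+O(1)$.

\subsection{A circulant code}

The following code is a version of a construction from \cite{LS2}. We include the short proof.

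\begin{lemat}\label{ring}
For every $d\geq3$ there is a partition code $V\subset(\ef\times\ef)^d$ in which each word has the same type as exactly one other word. Over the resulting $2^{d-1}$ pairs the mean of $k(v,w)$ is $d/2$. For every $\eta>0$ the proportion of pairs with $k(v,w)\geq(\frac12+\eta)d$ is at most $4e^{-2\eta^2d}$.
\end{lemat}

\begin{proof}
Take indices modulo $d$, and let $c=(1,0,\ldots,0)\in\ef^d$. For $a\in\ef^d$ define words $f(a)$, $g(a)$ and an element $q(a)\in\ef$ by
$$
f(a)_i=(a_i,a_{i-1}),\qquad g(a)_i=(a_i,a_{i+1}+c_i),\qquad q(a)=\sum_ia_ia_{i+1}+\sum_i(1+c_i)a_i .
$$
Let $V$ consist of the words $f(a)$ and $g(a)$ with $q(a)=0$. Since $q(a+\one)=q(a)+1$, exactly one of the vectors $a$ and $a+\one$ is used.

Let $q(a)=q(b)=0$. If $a\neq b$, then $a+b$ is not constant. So there is $i$ with $a_i=b_i$ and $a_{i-1}\neq b_{i-1}$, and there is $j$ with $a_j=b_j$ and $a_{j+1}\neq b_{j+1}$. Thus $f(a),f(b)$ are dichotomous, and so are $g(a),g(b)$. Whether or not $a=b$, the number of positions at which $f(a)$ and $g(b)$ have complementary letters is congruent modulo $2$ to
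$$
\sum_i(1+a_i+b_i)(a_{i-1}+b_{i+1}+c_i)=1+q(a)+q(b)=1,
$$
because the terms $a_ib_{i+1}$ and $b_ia_{i-1}$ cancel in the sum. Hence $V$ is a partition code, and its pairs of the same type are the pairs $\{f(a),g(a)\}$.

These two words differ on the support of $\delta(a)=(a_{i-1}+a_{i+1}+c_i)_{i\in[d]}$. As $\delta(a+\one)=\delta(a)$, the distribution of $\delta(a)$ over $\{a:q(a)=0\}$ is the same as over $\ef^d$. Each coordinate of $\delta$ is a non-constant affine function, which gives the mean $d/2$. Each fibre of $\delta$ has at most four elements. So the proportion in question is at most four times the proportion of vectors in $\ef^d$ with at least $(\frac12+\eta)d$ zeros. By Hoeffding's inequality the latter is at most $e^{-2\eta^2d}$.
\end{proof}

\subsection{Paths ending in the Hamming code}

Fix $m\geq2$ and put $n=3m+2$. Let $e_1,\ldots,e_8$ be the standard basis of $\ef^8$, with indices taken modulo $8$, and let $p_t=e_t+e_{t+1}$. The {\it weight} of a vector is the number of its non-zero entries. The four vectors
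$$
e_{n-6}+e_{n-3},\qquad e_{n-5}+e_{n-2},\qquad e_{n-4}+e_{n-1},\qquad e_n+e_{n+1}
$$
have disjoint supports. Let $H_0$ consist of the sums of an even number of them, and let
$$
H=H_0\cup(H_0+e_{n-6}+e_{n-5}+e_{n-4}+e_n).
$$
Each vector of $H\setminus H_0$ has exactly one non-zero entry in each of the four supports. Thus $H$ is a linear space with $16$ elements, of weights $0$, $4$ and $8$. It is a copy of the extended Hamming code.

Let $x\in\ef^8$ have odd weight. A {\it path from $x$} is a sequence $x^0,x^1,\ldots,x^n$ such that
$$
x^0=x,\qquad x^t=x^{t-1}+s_tp_t\ \text{ with } s_t\in\ef,\qquad x^n\in H+e_1 .
$$
Its {\it word} has the $t$th letter $(p_t\cdot x^{t-1},s_t)$, where the dot denotes the usual scalar product over $\ef$. Let $W(x)\subset S^n$ be the set of the words of all paths from $x$.

\begin{lemat}\label{hamming}
$(a)$ If $c\in\ef^8$ has even weight, then the sets $W(c+e_i)$, $i\in[8]$, are disjoint and their union is a partition code.

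$(b)$ Let $v\in W(x)$ and $w\in W(y)$ have the same type, and suppose that $x+y\notin\{p_1,\one,\one+p_1\}$. Then either $x=y$ and $v=w$, or $\dist(v,w)\geq2m$.
\end{lemat}

\begin{proof}
Consider two paths $(x^t)$ and $(y^t)$, and write $u^t=x^t+y^t$. Then $u^n\in H$. The $t$th letters of the two words have the same type exactly when $p_t\cdot u^{t-1}=0$. They have different signs exactly when $u^t=u^{t-1}+p_t$.

$(a)$ The vectors $p_1,\ldots,p_n$ span the $7$-dimensional space of vectors of even weight, and $\dim H=4$. So there are $2^{n-3}$ paths from each $x$, and $2^n$ paths from the eight points $c+e_i$. We show that any two of them have dichotomous words.

If the paths start at the same point, their letters are complementary at the first step where they part. Otherwise $u^0$ has weight $2$. Suppose that the words are not dichotomous. If $p_t\cdot u^{t-1}=0$, then the $t$th signs agree and $u^t=u^{t-1}$. If $p_t\cdot u^{t-1}=1$, then $u^{t-1}$ and $u^{t-1}+p_t$ have equal weights. In both cases the weight is preserved. Hence $u^n$ has weight $2$, which is impossible in $H$.

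$(b)$ Now $p_t\cdot u^{t-1}=0$, and so also $p_t\cdot u^t=0$, for all $t\in[n]$. Let $a_t$ be the common value of the entries $t$ and $t+1$ of $u^t$. For $t\geq2$ the entry $t$ of $u^{t-1}$ is $a_{t-1}$. Therefore
\begin{equation}\label{flip}
v_t\neq w_t\quad\text{if and only if}\quad a_{t-1}\neq a_t\qquad(2\leq t\leq n).
\end{equation}
The entry $t$ is not changed in the steps $t+1,\ldots,t+6$. So the entries $t+7$ and $t+8$ of $u^{t+6}$ are $a_{t+6}$ and $a_t$. If $t+7\leq n$, they are equal, since $p_{t+7}\cdot u^{t+6}=0$. Thus the sequence $a_1,\ldots,a_{n-1}$ has period $6$.

For the same reason the entries $n-6,\ldots,n+1$ of $u^n$ are
$$
a_{n-6},\ a_{n-5},\ a_{n-4},\ a_{n-3},\ a_{n-2},\ a_{n-1},\ a_n,\ a_n .
$$
The last two are equal, so $u^n\in H_0$. This means that
$$
(a_{n-6},a_{n-5},a_{n-4})=(a_{n-3},a_{n-2},a_{n-1}),\qquad a_n=a_{n-3}+a_{n-2}+a_{n-1}.
$$
Hence $a_1,\ldots,a_{n-1}$ has period $3$. If this sequence is not constant, it changes twice in every three steps. By (\ref{flip}), the words then differ at $2m$ of the $3m$ positions $2,\ldots,n-1$.

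If it is constant, then $a_1=\cdots=a_n$. By (\ref{flip}), $u^1=u^n\in\{0,\one\}$, and so $u^0\in\{0,p_1,\one,\one+p_1\}$. By the assumption, $u^0=0$. Then $u^1\in\{0,p_1\}$, so $u^1=0$, and the paths coincide.
\end{proof}

\subsection{Removing the twin pairs}

The exceptional difference $p_1$ in Lemma \ref{hamming}$(b)$ allows twin pairs. To remove them we add two positions. For $i\in[8]$ and $y=(y_1,y_2)\in\ef^2$ put
$$
x(i,y)=e_i+y_1(e_1+e_3)+y_2(e_2+e_4).
$$
Let $B\subset S^{n+2}$ consist of all words
$$
w\,(0,y_1)\,(0,y_2),\qquad w\in W(x(i,y)),\quad i\in[8],\quad y\in\ef^2 .
$$
By Lemma \ref{hamming}$(a)$, $B$ is a partition code, and each of its words determines $i$ and $y$. Divide $B$ into the sets $B_1$, $B_2$ and $B_0$ of the words with $i\in\{1,3\}$, $i\in\{2,4\}$ and $i\geq5$, respectively. For $r\in\{1,2\}$ and $a\in\ef$ let $C_{r,a}$ be the set of the words in $B\setminus B_r$ with $y_{3-r}=a$. Thus
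$$
B\setminus B_r=C_{r,0}\cup C_{r,1}.
$$

\begin{lemat}\label{block}
$(a)$ The set $C_{r,a}$ is an $(n+r)$-cylinder.

$(b)$ If two distinct words of the same type both lie in $B_0$, or both lie in the same set $C_{r,a}$, then their distance is at least $2m$.
\end{lemat}

\begin{proof}
$(a)$ Fix $y_{3-r}=a$. Changing $y_r$ interchanges the points $x(r,y)$ and $x(r+2,y)$. So the two partition codes $\bigcup_iW(x(i,y))$, for $y_r=0$ and $y_r=1$, have the part with $i\in\{r,r+2\}$ in common. Their remaining parts cover the same set and are therefore equivalent.

$(b)$ Let the two words have parameters $(i,y)$ and $(j,y')$, and put $u=x(i,y)+x(j,y')$. In $B_0$ we have
$$
u=e_i+e_j+\delta_1(e_1+e_3)+\delta_2(e_2+e_4),\qquad i,j\geq5,
$$
where $\delta=y+y'$. In $C_{r,a}$ we have
$$
u=e_i+e_j+\delta_r(e_r+e_{r+2}),\qquad i,j\notin\{r,r+2\}.
$$
In each case $u$ has weight at most $6$, so $u\neq\one$. Moreover, its entries $1$ and $3$ are equal or its entries $2$ and $4$ are equal. This excludes both $p_1=e_1+e_2$ and $\one+p_1$. Finally, $u=0$ only if $(i,y)=(j,y')$. The assertion now follows from Lemma \ref{hamming}$(b)$ applied to the first $n$ letters.
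\end{proof}

\begin{tw}\label{far}
If $m\geq2$ and $d\geq6m+8$, then there is a partition code of length $d$ in which any two distinct words of the same type are at distance at least $2m$.
\end{tw}

\begin{proof}
Let first $d=6m+8=2(n+2)$. The set $B\times B$ of all concatenations of two words of $B$ is a partition code. It is the disjoint union of $B_0\times B_0$ and the four sets
$$
(B_0\cup B_2)\times B_1,\quad (B_0\cup B_1)\times B_2,\quad B_2\times(B_0\cup B_2),\quad B_1\times(B_0\cup B_1).
$$
These four sets are in turn divided into the pieces
$$
C_{r,a}\times\{u\}\quad(u\in B_r)\qquad\text{and}\qquad\{u\}\times C_{r,a}\quad(u\in B_{3-r}),
$$
where $r\in\{1,2\}$ and $a\in\ef$. By Lemma \ref{block}$(a)$, each piece is a cylinder. Shift each piece to letters of a new type, used for this piece only. By Lemma \ref{shift}, we obtain a partition code $V$.

Let $v,w\in V$ be distinct words of the same type. Because of the new types, they both lie in $B_0\times B_0$ or both lie in the same shifted piece. Undo the shift, which does not affect their distance. In at least one of the two halves, $v$ and $w$ are then distinct words of the same type belonging to $B_0$ or to one set $C_{r,a}$. By Lemma \ref{block}$(b)$, $\dist(v,w)\geq2m$.

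To pass from $d$ to $d+1$ we stack layers, as in \cite{LS1}. Take a copy $\tilde V$ of $V$ in which all types are replaced by new ones. Append a letter $l$ to the words of $V$ and $l'$ to the words of $\tilde V$. The union is a partition code with the same distances between words of the same type.
\end{proof}

\section{Common faces in cube tilings of $\er^d$}

\begin{proof}[Proof of Theorem \ref{mean}]
$(a)$ Apply Theorem \ref{codes} with $h=0$ to the partition code $V_x$ of Section \ref{dictionary}. We obtain $2^{d-1}$ disjoint pairs of cubes with common faces, and the dimensions of these faces add up to at least $2^{d-2}(d-1)$.

$(b)$ Take the tiling $[0,1)^d+T(V)$, where $V$ is the code of Lemma \ref{ring}. For every $x$, the cubes meeting $[0,1]^d+x$ contain exactly one cube corresponding to each word of $V$. The only possible division pairs the words of the same type, and its mean dimension is $d/2$.
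\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
$(a)$ The code of the packing has $2^d-h$ words, where $h\leq\varepsilon2^d$. The matching of Theorem \ref{codes} is non-empty and has at most $2^{d-1}$ pairs. For one of them $k(v,w)\geq(1-28\varepsilon)(d-1)/2$.

$(b)$ From the code of Lemma \ref{ring} delete the pairs with $k(v,w)\geq(\frac12+\eta)d$, and take the corresponding two-periodic packing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kd}]
The lower bound follows from Theorem \ref{mean}$(a)$. For $d<20$ we have $K_d\leq d-1\leq\frac23d+6$. For $d\geq20$ apply Theorem \ref{far} with $m=\lfloor(d-8)/6\rfloor\geq(d-13)/6$. By Section \ref{dictionary}, we obtain a tiling in which every common face has dimension at most $d-2m\leq(2d+13)/3$.
\end{proof}

Since a common face has dimension at most $d-1$, Theorem \ref{mean}$(a)$ also bounds the frequency of large faces.

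\begin{wn}
Let $d\geq2$ and $0\leq\kappa<1/2$. In every cube tiling of $\er^d$ and for every $x$, at least
$$
\frac{1-2\kappa}{2-2\kappa}\,2^d
$$
of the cubes meeting $[0,1]^d+x$ have a common face of dimension greater than $\kappa(d-1)$ with another cube.
\end{wn}

The words of a pair in a matching have opposite parities, so their distance is odd. This gives a little more in low dimensions.

\begin{wn}
Every cube tiling of $\er^d$ contains two cubes with a common face whose codimension is odd and at most $(d+1)/2$. In particular, $K_8\geq5$.
\end{wn}

For $d\leq4$ this recovers Keller's conjecture without any case analysis. Together with Mackey's tiling \cite{M} it shows that $K_8\in\{5,6\}$.

\medskip
Finally, we restate the threshold in terms of graphs. For a real number $k\leq d-1$ let $G_{d,k}$ be the graph on $S^d$ in which two words are adjacent if they are dichotomous, unless they have the same type and $k(v,w)\geq k$. For $k=d-1$ and $|\Theta|=2$ this is the Keller graph of Corr\'adi and Szab\'o \cite{CS}. Cliques of $G_{d,k}$ are the codes of two-periodic packings without common faces of dimension $k$ or more. Theorem \ref{threshold} therefore gives the following.

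\begin{wn}
Fix $\kappa\in(0,1)$, and let $\omega_d$ be the clique number of $G_{d,\kappa d}$, where $|\Theta|\geq2$ may depend on $d$. If $\kappa>1/2$, then $\omega_d/2^d$ tends to $1$ exponentially fast. If $\kappa<1/2$, then
$$
\limsup_{d\to\infty}\frac{\omega_d}{2^d}\leq1-\frac{1-2\kappa}{28}.
$$
\end{wn}

\begin{uw}\label{open}
Theorem \ref{Kd} places all limit points of $K_d/d$ in $[\frac12,\frac23]$, and we have not closed this gap. By Lemma \ref{ring}, a proof of a lower bound with a constant above $\frac12$ would have to find faces which, in some tilings, belong to an exponentially small proportion of the cubes. An estimate of mean values cannot do this. On the other side, Lemma \ref{hamming} gives words differing in about two thirds of their positions, and we lose a factor of two by using two copies of $B$ in Theorem \ref{far}. We do not know whether this loss is necessary.
\end{uw}

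\end{document}
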